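# A short proof of the Breuillard–Varjú cut-off theorem for the $ax+b$ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuillard and Varjú proved, under the Riemann hypothesis for Dedekind zeta functions, that the chain $x_{k+1}=ax_k+b_k$ on $\mathbb F_p$ has a cut-off for most $p$ and most $a$. Their proof rests on their irreducibility theorem for random polynomials. We give a short direct proof under the same hypothesis, with slightly better bounds. It uses no irreducibility theorem, no Mahler measures and no sieve. The main new step is a short argument with a Riesz product, which replaces Konyagin's lemma.

## 1. The theorem and what is new

Let $\mu$ be a probability measure on $\mathbb Z$ whose support $S$ is finite and has at least two elements. Put
$$H=-\sum_{z\in S}\mu(z)\log\mu(z),\qquad C_\mu=\max\Big\{1,\ \log\frac{\max_S\mu}{\min_S\mu}\Big\}.$$
Consider the chain $x_0=0$, $x_{k+1}=ax_k+b_k$ on $\mathbb F_p$, where the $b_k$ are independent with law $\mu$. Let $\mu_a^{(n)}$ be the law of $x_n$, and let $u$ be the uniform law on $\mathbb F_p$. By GRH we mean the Riemann hypothesis for the Dedekind zeta function of every number field.

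**Theorem 1.** *Assume GRH and let $\kappa>0$. There is a constant $C=C(\mu,\kappa)$ with the following property. Let $\varepsilon,\theta>0$, let $X\ge C(1+\theta^4)$, and put $n=\lfloor (X+\theta\sqrt X)/H\rfloor$. Then for all but an $\varepsilon$-fraction of the primes $p\in[e^X,(1+\kappa)e^X]$, and all but an $\varepsilon$-fraction of the $a\in\mathbb F_p^\times$,*
$$\|\mu_a^{(n)}-u\|_{TV}\le 2\varepsilon^{-1}\exp\Big(-\frac{H\theta^2}{8C_\mu^2}\Big).$$

The main theorem of Breuillard and Varjú [4, Theorem 3] is the same statement with the larger bound $5\varepsilon^{-1}\exp(-H\theta^2/(16C_\mu^2))$, under the condition
$$X\ge 2\log\varepsilon^{-1}+C'(\theta^2\log\theta)^2+C'.$$
It follows from Theorem 1 with $C'=56C$. Indeed, it is vacuous for $\varepsilon\ge1$, and $1+\theta^4\le 56\,(1+(\theta^2\log\theta)^2)$ for all $\theta>0$, as one sees by treating $\theta\le e$ and $\theta>e$ separately.

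### Previous work

The study of this chain goes back to Chung, Diaconis and Graham [5]. To my knowledge, the only previous proof of the cut-off theorem is the one in [4]. Its key input is [3, Theorem 2]: under GRH, with probability at least $1-\exp(-c\sqrt n/\log n)$, a random polynomial of degree $n$ is irreducible apart from cyclotomic and monomial factors. Besides the prime ideal theorem, the proof of that input uses:

- Konyagin's lemma [11] on geometric progressions modulo $p$, which is proved using integer linear recurrences and Mahler measures;
- a count of the polynomials of small Mahler measure;
- a bound on the probability of having such a factor, which uses Dobrowolski's theorem [7];
- the large sieve, to exclude proper powers.

The later mixing estimates in [2] and [15] also go through Konyagin's argument. Unconditional irreducibility theorems are known for certain coefficient laws, such as the uniform law on at least 35 consecutive integers [1] or on $\{0,1\}$ [10]. They do not cover the law needed here, which is that of $b_0-b_1$ for an arbitrary $\mu$.

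### What is new

All four ingredients above are removed, by two changes.

1. **An elementary replacement for Konyagin's lemma.** We consider only those multipliers $a$ for which $1,a,\dots,a^{L-1}$ satisfy no relation with coefficients in $\{-1,0,1\}$. For them, the required Fourier decay follows from orthogonality and Jensen's inequality (Lemma 2). This discards far more multipliers than Konyagin's lemma does, but we can afford the loss.
2. **No irreducibility statement is proved or used.** The discarded multipliers are the roots of a single integer polynomial $F$, the same for small and large primes. We never need to show that a random polynomial rarely shares a factor with $F$. We ignore such factors and transfer one first moment from small primes to large primes.

The better constants and the wider range of $\theta$ in Theorem 1 are by-products.

The rest of the framework is due to Breuillard and Varjú. Section 4 follows their reduction of total variation to root counting [4]. Comparing root counts with mixing modulo small primes is the strategy of [3], and counting irreducible factors by roots modulo primes goes back to Weinberger [16].

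Riesz products over dissociated sets are classical; see [14, Chapter 4]. The idea of adding frequencies at which a Fourier transform is large goes back to Halász [8]. Lemma 2 can also be viewed as a strengthening of the multiplicity trick of [4, Section 3]: that trick uses the shifts $\xi a^i$ of a frequency, and we use all their signed sums.

### Results used without proof

Beyond elementary algebra and probability, we use three standard facts. For a number field $K$, let $\Delta_K$ be its discriminant and let $\pi_K(x)$ be the number of nonzero prime ideals of norm at most $x$. Write $\pi=\pi_{\mathbb Q}$.

**(A) The prime ideal theorem under GRH** ([12]; [13, Théorème 4] for the trivial extension). For $x\ge2$, with an absolute implied constant,
$$\pi_K(x)=\operatorname{Li}(x)+O\big(\sqrt x\,(\log|\Delta_K|+[K:\mathbb Q]\log x)\big).$$

**(B) Dedekind's theorem** [6, §4.4 and Theorem 4.8.13]. Let $g\in\mathbb Z[T]$ be monic and irreducible, and let $K=\mathbb Q[T]/(g)$. Then $\Delta_K$ divides $\operatorname{disc}g$. If $g$ is separable modulo $p$, then the number of its roots in $\mathbb F_p$ equals the number of prime ideals of $K$ of norm $p$.

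**(C) Hoeffding's inequality** [9, Theorem 2]. Let $Y$ be a sum of $n$ independent random variables, each taking values in an interval of length $M$. Then $\mathbb P(Y\le \mathbb EY-t)\le \exp(-2t^2/(nM^2))$ for $t\ge0$.

GRH enters only through (A).

## 2. Geometric progressions modulo a prime

Let $L\ge2$ be an integer. Let $F\in\mathbb Z[T]$ be the product of all nonzero polynomials of degree less than $L$ with coefficients in $\{-1,0,1\}$. Call a residue $a\in\mathbb F_p$ **good** if $F(a)\ne0$.

The polynomial $F$ has leading coefficient $\pm1$ and degree at most $L3^L$. So for each $p$, at most $L3^L$ residues are not good. If $a$ is good, then $a\neq0$ and the $2^L$ subset sums of $1,a,\dots,a^{L-1}$ are distinct. In particular $p\ge2^L$, so $p$ is odd.

For $z\in\mathbb F_p$ write $e_p(z)=e^{2\pi iz/p}$ and $s(z)=\sin^2(\pi z/p)$.

**Lemma 2.** *Let $p\le(7/2)^L$ be prime, let $a\in\mathbb F_p$ be good, and let $\xi\in\mathbb F_p^\times$. Then*
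$$\eta:=\sum_{k=0}^{2L-1}s(\xi a^k)\ \ge\ \frac1{100}.$$

*Proof.* Consider the positive function
$$R(z)=\prod_{j=0}^{L-1}\Big(1-\frac89\,s(za^j)\Big)=\prod_{j=0}^{L-1}\frac{5+2e_p(za^j)+2e_p(-za^j)}9 .$$
Expand the product and sum over $z\in\mathbb F_p$. Since $a$ is good, only the constant term survives, so $\sum_zR(z)=p\,(5/9)^L$.

Let $Z=\xi\sum_{i=0}^{L-1}\sigma_ia^i$, where the $\sigma_i$ are independent uniform signs. Since $a$ is good and $p$ is odd, $Z$ is uniformly distributed on $2^L$ distinct points. Hence
$$\mathbb E\,R(Z)\le 2^{-L}\,p\,(5/9)^L\le(35/36)^L. \tag{1}$$

For a lower bound, start from
$$\tfrac12\big(s(v+w)+s(v-w)\big)=s(v)+s(w)-2s(v)s(w)\le s(v)+s(w).$$
Averaging over one sign at a time gives, for $0\le j<L$,
$$\mathbb E\,s(Za^j)\le\sum_{i=0}^{L-1}s(\xi a^{i+j})\le\eta .$$
By convexity, $1-\frac89t\ge9^{-t}$ for $0\le t\le1$. Jensen's inequality now gives
$$\mathbb E\,R(Z)\ge\mathbb E\,9^{-\sum_js(Za^j)}\ge9^{-L\eta}. \tag{2}$$
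Comparing (1) and (2), we get $\eta\ge\log(36/35)/\log9>1/100$. ∎

The base $7/2$ is chosen between $3$ and $18/5$. The upper limit is what (1) requires. The lower limit will make $\deg F$ negligible compared with the number of primes up to $(7/2)^L$.

## 3. The average number of good roots

From now on, implied constants and the constants $c>0$ depend only on $\mu$ and $\kappa$. Put
$$B=\max S-\min S,\qquad \gamma=\mu(\max S)\,\mu(\min S),\qquad L=\big\lfloor\sqrt{\gamma n}/20\big\rfloor .$$
Assume that $n$ is large enough that $L\ge2$ and $2^L>B$. Then every prime that has a good residue exceeds $B$.

Let $b=(b_0,\dots,b_{n-1})$ and $b'$ be independent, each with law $\mu^{\otimes n}$, and put
$$Q(T)=\sum_{i=0}^{n-1}(b_i-b_i')\,T^i\in\mathbb Z[T].$$
Its coefficients lie in $[-B,B]$. If $Q\ne0$, define:

- $N_p(Q)$, the number of good $a\in\mathbb F_p$ with $Q(a)=0$;
- $\omega(Q)$, the number of distinct irreducible factors of $Q$ over $\mathbb Q$ that do not divide $F$.

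Set $N_p(0)=\omega(0)=0$. Both quantities are always at most $n$.

**Lemma 3.** *For every prime $p\le(7/2)^L$ we have $\mathbb E\,N_p(Q)\le1+e^{-L}$.*

*Proof.* Let $\phi(z)=\mathbb E\,e_p((b_0-b_0')z)=|\mathbb E\,e_p(b_0z)|^2$. Since $b_0-b_0'=B$ with probability $\gamma$,
$$0\le\phi(z)=1-2\,\mathbb E\,s\big((b_0-b_0')z\big)\le e^{-2\gamma s(Bz)}.$$
Let $a$ be good and let $\xi\ne0$. As $n\ge400L^2/\gamma$, the range $0\le i<n$ contains $\lfloor n/(2L)\rfloor\ge150L/\gamma$ disjoint blocks of $2L$ consecutive integers. For the block starting at $k$, apply Lemma 2 to the nonzero element $B\xi a^k$. This gives
$$\prod_{i=0}^{n-1}\phi(\xi a^i)\le\exp\Big(-2\gamma\cdot\frac{150L}{\gamma}\cdot\frac1{100}\Big)=e^{-3L}.$$
By Fourier inversion,
$$\mathbb P(Q(a)=0)=\frac1p\sum_{\xi\in\mathbb F_p}\prod_{i=0}^{n-1}\phi(\xi a^i)\le\frac1p+e^{-3L}.$$
Sum over the good $a$ and use $p\le e^{2L}$. ∎

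The next lemma is a routine consequence of (A) and (B). Similar statements appear in [3] and [15].

**Lemma 4.** *Assume GRH. For every value of $Q$ and every $x\ge2$,*
$$\sum_{p\le x}\big(N_p(Q)-\omega(Q)\big)=O\big(n^3(\sqrt x\log x+3^L)\big).$$

*Proof.* We may assume $Q\ne0$. Let $f_1,\dots,f_\omega$ be the factors counted by $\omega=\omega(Q)$, taken primitive in $\mathbb Z[T]$, and let $f$ be their product. By Gauss's lemma, $f$ divides $Q$ in $\mathbb Z[T]$, and the other primitive irreducible factors of $Q$ divide $F$ in $\mathbb Z[T]$. The content of $Q$ is at most $B$. Hence $Q$ and $f$ have the same good roots modulo every prime. This settles the case $\omega=0$, so assume $\omega\geq1$.

*Exceptional primes.* The leading coefficient $\ell$ of $f$ satisfies $|\ell|\le B$. By Cauchy's bound, all complex roots of $Q$ and $F$ have modulus at most $B+1$. Since $f$ is squarefree and coprime to $F$, the resultant
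$$D=\operatorname{Res}(f,f'F)=\ell^{\deg(f'F)}\prod_{f(\alpha)=0}f'(\alpha)F(\alpha)$$
is a nonzero integer. Writing $f'(\alpha)$ and $F(\alpha)$ in terms of differences of roots gives
$$\log|D|=O\big(n(n+L3^L)\big)=O(n^23^L).$$
Call $p$ exceptional if $p\le B$ or $p\mid D$. There are $O(n^23^L)$ such primes. Modulo any other prime, $f$ is separable and has no root in common with $F$. For those primes, $N_p(Q)$ is therefore the sum over $i$ of the number of roots of $f_i$ in $\mathbb F_p$.

*Roots and prime ideals.* Let $f_i$ have degree $m_i$ and leading coefficient $\ell_i$. The monic integer polynomial $g_i(T)=\ell_i^{m_i-1}f_i(T/\ell_i)$ defines the field $K_i=\mathbb Q[T]/(f_i)$. Its roots have modulus at most $B(B+1)$, so $\log|\Delta_{K_i}|=O(n^2)$ by (B).

If $p$ is not exceptional, then $g_i$ is separable modulo $p$ and has as many roots in $\mathbb F_p$ as $f_i$. By (B), $N_p(Q)$ is then the total number of prime ideals of norm $p$ in $K_1,\dots,K_\omega$.

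These fields have at most $n$ prime ideals in total above each rational prime. A prime ideal whose norm is composite and at most $x$ lies above a prime $p\le\sqrt x$. Therefore
$$\sum_{p\le x}N_p(Q)=\sum_{i=1}^{\omega}\pi_{K_i}(x)+O\big(n^33^L+n\sqrt x\big).$$
Finally, (A) applied to $K_i$ and to $\mathbb Q$ gives $\pi_{K_i}(x)=\pi(x)+O(n^2\sqrt x\log x)$. ∎

Let $\mathcal I$ be the set of primes in $[e^X,(1+\kappa)e^X]$.

**Proposition 5.** *Assume GRH. If $X$ is large and $X/H\le n\le2X/H$, then*
$$\frac1{|\mathcal I|}\sum_{p\in\mathcal I}\mathbb E\,N_p(Q)\le1+O\big(e^{-c\sqrt X}\big).$$

*Proof.* First use Lemma 4 with $x=(7/2)^L$. Here $\pi(x)\gg x/L$ and $\sqrt x\log x=O(3^L)$. Divide by $\pi(x)$, take expectations and apply Lemma 3. This gives
$$\mathbb E\,\omega(Q)\le1+e^{-L}+O\big(n^4(6/7)^L\big)=1+O\big(e^{-c\sqrt X}\big),$$
because $n\asymp X$ and $L\asymp\sqrt X$.

Next use Lemma 4 with $x=(1+\kappa)e^X$ and with $x=\lceil e^X\rceil-1$, and subtract. Here $|\mathcal I|\gg e^X/X$ and $3^L\le e^{X/2}$, so
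$$\frac1{|\mathcal I|}\sum_{p\in\mathcal I}\mathbb E\,N_p(Q)=\mathbb E\,\omega(Q)+O\big(X^5e^{-X/2}\big).$$
The two estimates together prove the proposition. ∎

## 4. Proof of Theorem 1

Write $d(p,a)=\|\mu_a^{(n)}-u\|_{TV}$ and $\delta=\exp(-H\theta^2/(4C_\mu^2))$. We shall prove
$$\frac1{|\mathcal I|}\sum_{p\in\mathcal I}\ \frac1{p-1}\sum_{a\in\mathbb F_p^\times}d(p,a)^2\le4\delta. \tag{3}$$
The theorem follows from (3) by two applications of Markov's inequality. For all but an $\varepsilon$-fraction of $p\in\mathcal I$, the inner average is at most $4\delta/\varepsilon$. For each such $p$, all but an $\varepsilon$-fraction of $a\in\mathbb F_p^\times$ satisfy $d(p,a)^2\le4\delta/\varepsilon^2$, which is the claimed bound.

Inequality (3) is trivial if $\delta\ge1/4$. So we may assume that $\theta$ is bounded below by a positive constant depending only on $\mu$. If $C$ is large, the hypothesis $X\ge C(1+\theta^4)$ then ensures that $X$ is large and that
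$$X+\tfrac34\theta\sqrt X\le nH\le2X. \tag{4}$$

**Discarding atypical increments.** Let $w(b)=\prod_i\mu(b_i)$ and
$$A=\big\{b\in S^n:\ w(b)\le e^{-X-\theta\sqrt X/4}\big\},\qquad\beta=\mathbb P(b\notin A).$$
The variable $-\log w(b)$ has mean $nH$. It is a sum of $n$ independent terms, each lying in an interval of length $C_\mu$. By (4) and (C), with $t=\theta\sqrt X/2$,
$$\beta\le\exp\Big(-\frac{\theta^2X}{2nC_\mu^2}\Big)\le\delta .$$

**Counting collisions.** Fix $p\in\mathcal I$ and $a\in\mathbb F_p$. The sum $\sum_ib_ia^i$ has law $\mu_a^{(n)}$. So the measure
$$\lambda(z)=\mathbb P\Big(b\in A,\ \sum_ib_ia^i=z\Big)$$
on $\mathbb F_p$ has mass $1-\beta$ and satisfies $\lambda\le\mu_a^{(n)}$. Hence
$$d(p,a)=\sum_z\Big(\frac1p-\mu_a^{(n)}(z)\Big)_+\le\sum_z\Big|\frac1p-\lambda(z)\Big| .$$
By Cauchy–Schwarz,
$$d(p,a)^2\le p\sum_z\Big(\frac1p-\lambda(z)\Big)^2=p\sum_z\lambda(z)^2-1+2\beta .$$
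Separating the cases $b=b'$ and $b\ne b'$, we have
$$\sum_z\lambda(z)^2=\mathbb P\big(b,b'\in A,\ Q(a)=0\big)\le e^{-X-\theta\sqrt X/4}+\mathbb P\big(Q\ne0,\ Q(a)=0\big).$$
Therefore
$$1+d(p,a)^2\le2\delta+(1+\kappa)e^{-\theta\sqrt X/4}+p\,\mathbb P\big(Q\ne0,\ Q(a)=0\big). \tag{5}$$

**Averaging.** Use (5) for good $a$, and the trivial bound $1+d(p,a)^2\le2$ for the at most $L3^L$ other residues. This gives
$$1+\frac1p\sum_{a\in\mathbb F_p}d(p,a)^2\le2\delta+(1+\kappa)e^{-\theta\sqrt X/4}+\mathbb E\,N_p(Q)+\frac{2L3^L}{p}.$$
Average over $p\in\mathcal I$ and apply Proposition 5, which (4) permits. Since $\theta\gg1$ and $L=O(\sqrt X)$, we obtain
$$\frac1{|\mathcal I|}\sum_{p\in\mathcal I}\frac1p\sum_{a\in\mathbb F_p}d(p,a)^2\le2\delta+O\big(e^{-c\sqrt X}\big).$$
We have $\sqrt X\ge\frac12\sqrt C\,(1+\theta^2)$, so the error term is at most $\delta$ once $C$ is large in terms of $\mu$ and $\kappa$. Dropping the term $a=0$ and using $p/(p-1)\le4/3$ gives (3). This proves Theorem 1. ∎

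**Remark (the matching lower bound).** The other half of the cut-off is elementary and holds for all $p$ and $a$, as observed in [4]. Let $t=\frac12\theta\sqrt{\log p}$ and suppose $1\le n\le(\log p-2t)/H$. At most $pe^{-t}$ words $b$ have $w(b)\ge e^t/p$. By (C), applied to $\log w(b)$, these words have total probability at least $1-\exp(-H\theta^2/(2C_\mu^2))$. Comparing $\mu_a^{(n)}$ and $u$ on their image in $\mathbb F_p$ gives
$$\|\mu_a^{(n)}-u\|_{TV}\ge1-e^{-t}-\exp\Big(-\frac{H\theta^2}{2C_\mu^2}\Big).$$
Together with Theorem 1, this gives the cut-off at time $(\log p)/H$, with window $O(\sqrt{\log p})$, for most $p$ and most $a$.
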